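\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb,amsthm}

\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KR}{{\mathbb R}}
\newcommand{\KZ}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Fano Hypersurfaces with Transcendental K\"ahler-Einstein Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

K\"ahler-Einstein metrics on Fano manifolds come from an existence theorem, and formulas are known only in the presence of many symmetries. By a result of Tian \cite{Ti} they are limits of rescaled Fubini-Study metrics, and this is how they are computed numerically \cite{Do1}. One would like to know whether the metric itself is {\em algebraic}, i.e., whether its coefficients are algebraic functions of the coordinates and their conjugates (see \S 1). For projective spaces and quadrics it is. For Fano hypersurfaces of higher degree we know of no earlier answer. Our main result is the following.

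\vspace{0.2cm}

\noindent {\bf Theorem 1. }{\em Let $n\ge 3$ be odd. The K\"ahler-Einstein metric is not algebraic on
\begin{enumerate}
 \item a very general hypersurface of degree $d$ in $\PN_{n+1}$, for any $3\le d\le n+1$;
 \item a very general intersection of two quadrics in $\PN_{n+2}$.
\end{enumerate}}

\vspace{0.2cm}

\noindent In each family the metric exists over a dense Zariski open set. ``Very general'' means outside countably many proper real analytic subsets of this set, so the exceptions have measure zero. The proof applies to any family of odd dimensional Fano manifolds without vector fields which has a nodal limit (Proposition~\ref{criterion}).

The simplest algebraic metrics are the {\em projectively induced} ones, the multiples of $\iota^*\omega_{FS}$ for some holomorphic immersion $\iota$ into a projective space. A compact K\"ahler-Einstein manifold of this kind is Fano \cite{Hu} and is conjectured to be homogeneous (see \cite{Le} for the history). This was recently proved in dimension two by Caib\u{a}r and Loi \cite{CL} and in dimension three by Lee \cite{Le}. For complete intersections of arbitrary dimension, the theorems of Chern \cite{Ch} and Hano \cite{Ha} cover the embedding by $\O(1)$. The next two statements hold in every dimension and for immersions of any degree.

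\vspace{0.2cm}

\noindent {\bf Theorem 2. }{\em There is a constant $C(n)$ such that $|\Rm|\le C(n)$ on every $n$-dimensional Fano manifold with a projectively induced metric satisfying ${\rm Ric}\,\omega=\omega$.}

\vspace{0.2cm}

\noindent {\bf Corollary. }{\em Fix a dimension $n\ge 2$ and a multidegree of Fano complete intersections, not that of a linear space or a quadric. The members with a projectively induced K\"ahler-Einstein metric form a nowhere dense set of measure zero.}

\vspace{0.2cm}

Both results rest on one observation. An algebraic equation for the metric which holds over an open set of parameters persists, with bounded degree, up to the boundary of the moduli space. There the work of Donaldson and Sun applies. At an ordinary double point the Stenzel metric bubbles off, and in odd dimensions its formula contains a logarithm.

In even dimensions the Stenzel metric is algebraic, and we do not obtain Theorem~1. The method does not identify the exceptional members, and the homogeneity conjecture itself remains open.

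%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

All varieties are complex. K\"ahler-Einstein metrics on Fano manifolds are normalized by ${\rm Ric}\,\omega=\omega$. In a given dimension, their diameter is then bounded above, and their volume is bounded above and below.

\subsection{Algebraic Metrics}
Let $X\subset\PN_N$ be a connected projective manifold of dimension $n$.

\begin{definition}
A real analytic K\"ahler metric on $X$ is algebraic if, on some open set with coordinates $z_1,\dots,z_n$ given by rational functions, its coefficients $g_{i\bar j}$ are algebraic over $\KC(z,\bar z)$.
\end{definition}

Denote by ${\mathcal H}_k$ the space of functions $P(Z,\bar Z)/|Z|^{2k}$ on $X$, where $P$ is a bihomogeneous polynomial of bidegree $(k,k)$. Put
\[F=\omega^n/\omega_{FS}^n.\]
If $\omega$ is algebraic, so is $F$. Clearing denominators we find, for all large $k$, a relation
\begin{equation}\label{relation}
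 m_0+m_1F+\dots+m_kF^k=0,\qquad m_j\in{\mathcal H}_k \mbox{ not all zero}.
\end{equation}
By real analyticity it holds on all of $X$.

We will often use polarization. If $s_\alpha$ are linearly independent sections of a line bundle on an irreducible variety, then the products $s_\alpha\bar s_\beta$ are linearly independent.

\subsection{The Stenzel Metric} (cf.\ \cite{St})
Let
\[C_0=\{z_0^2+\dots+z_n^2=0\},\qquad C_1=\{z_0^2+\dots+z_n^2=1\}.\]
The ordinary double point $C_0$ carries the Ricci-flat cone metric $\ddb|z|^{2(n-1)/n}$. On $C_1$ write $|z|^2=\cosh\tau$. The Stenzel metric is the complete Ricci-flat metric $\ddb u(\tau)$, where, up to scale,
\begin{equation}\label{stenzel}
 (u')^n=I(\tau):=\int_0^\tau\sinh^{n-1}s\,ds .
\end{equation}
It is invariant under $SO(n+1)$, whose orbits are the level sets of $\tau$. It is not flat, and it is asymptotic to $C_0$. Hence $|\Rm|$ is a nonconstant function of $\tau$.

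\begin{lemma}\label{curve}
For $\tau>0$ let $\kappa(\tau)\in\KR^{2n-1}$ be the vector of principal curvatures of the orbit. Then $\kappa(\tau)\neq 0$. If $n\ge3$ is odd, no arc of $\tau\mapsto[\kappa(\tau)]\in\PN_{2n-2}(\KR)$ lies in an algebraic curve.
\end{lemma}

\begin{proof}
The orbit passes through $\cosh(\tau/2)e_0+\sqrt{-1}\sinh(\tau/2)e_1$. At this point the infinitesimal rotations in the planes $(e_0,e_j)$, $(e_1,e_j)$, $j\ge2$, and $(e_0,e_1)$ are orthogonal to each other and to $\partial/\partial\tau$. Up to constant factors their squared lengths are
\[u'\coth(\tau/2),\qquad u'\tanh(\tau/2),\qquad u''.\]
The principal curvatures are proportional to the logarithmic derivatives of these three functions. Put
\[y=\frac{u''}{u'}\sinh\tau=\frac{\sinh^n\tau}{nI(\tau)}.\]
Using (\ref{stenzel}), we find that they are in the ratio
\[(y-1):(y+1):(n-1)(\cosh\tau-y).\]
In particular $\kappa\neq0$. If an arc lies in an algebraic curve, then $y$ is algebraic over $\KC(\cosh\tau)$, so $I$ is algebraic over $\KC(e^\tau)$. For $n$ odd, $\sinh^{n-1}\tau$ is a Laurent polynomial in $e^\tau$ with nonzero constant term $c$. Thus $I-c\tau\in\KC(e^\tau)$. But $\tau$ is transcendental over $\KC(e^\tau)$.
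\end{proof}

\subsection{Known Results}
The K\"ahler-Einstein metric of a Fano manifold without holomorphic vector fields is unique \cite{BM}. For existence in families we have \cite{Od}, \cite{Do2}:

\begin{theorem}[Odaka, Donaldson]\label{open}
In an algebraic family of Fano manifolds without holomorphic vector fields, the K\"ahler-Einstein members form a Zariski open set.
\end{theorem}

Let $\K$ be the class of pointed Gromov-Hausdorff limits of sequences $(X_j,\lambda_j\omega_j,x_j)$, where the $(X_j,\omega_j)$ are K\"ahler-Einstein Fano $n$-folds and $\lambda_j\ge1$. Let $\K_\infty$ be the subclass where $\lambda_j\to\infty$. It is closed under rescaling and under limits. The following is contained in \cite{CC}, \cite{DS1} and \cite{DS2}.

\begin{theorem}[Cheeger-Colding, Donaldson-Sun]\label{limits} \
\begin{enumerate}
\item Every $Z\in\K$ is a normal complex space, and every $Z\in\K_\infty$ is an affine variety.
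\item If $Z_i\to Z$ in $\K$, then near any smooth point of $Z$ the $Z_i$ are eventually smooth and the convergence is smooth.
\item If $Z_i\to Z$ in $\K$, then any germ of a holomorphic function on $Z$ is, on a small ball, a uniform limit of holomorphic functions on the corresponding balls in $Z_i$.
\item Tangent cones at infinity of $Z\in\K_\infty$ are metric cones in $\K_\infty$. If the volume density at $x\in Z$ equals the density at infinity, then $Z$ is a metric cone with vertex $x$.
\end{enumerate}
\end{theorem}

The tangent cone at a point is determined by the germ of the singularity \cite{LWX2}. We need only the following case, which goes back to \cite{HS}.

\begin{theorem}[Hein-Sun, Li-Wang-Xu]\label{tangent}
The tangent cone of $Z\in\K$ at an ordinary double point is $C_0$.
\end{theorem}

By \cite{SZ}, a complete Calabi-Yau manifold with Euclidean volume growth and quadratic curvature decay converges to its cone at a polynomial rate. Such manifolds are classified in \cite{CH}. For the cone $C_0$ this gives:

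\begin{theorem}[Sun-Zhang, Conlon-Hein]\label{unique}
Let $Z$ be a simply connected complete Ricci-flat K\"ahler manifold of dimension $n\ge3$ whose tangent cone at infinity is $C_0$. Then $Z$ is $C_1$ with a Stenzel metric, or $n=3$ and $Z$ is a small resolution of $C_0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%

\section{Algebraic Metrics in Families}

By a {\em family} we mean a smooth projective family of Fano manifolds $X_b\subset\PN_N$ over a smooth connected quasi-projective base $B$, with $H^0(X_b,T_{X_b})=0$ for all $b$. The smooth Fano complete intersections of fixed multidegree and dimension $\ge2$ form a family, unless they are linear spaces or quadrics \cite{Be}.

Let $B^0\subset B$ be the set where the K\"ahler-Einstein metric $\omega_b$ exists. It is Zariski open by Theorem~\ref{open}, hence connected. We take $k$ so large that every section of $\O_{X_b}(k)$ is given by a polynomial, for all $b$. Define
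\[P_k=\{b\in B^0\mid F_b \mbox{ satisfies a relation (\ref{relation})}\}.\]

For \S 5 we need one more notion. Call a K\"ahler-Einstein metric $\omega$ {\em polynomial} if
\begin{equation}\label{poly}
 \sum a_{\alpha\beta}\langle s_\alpha,s_\beta\rangle_\omega\equiv1
\end{equation}
for some $s_\alpha\in H^0(X,-K_X)$ and some hermitian matrix $(a_{\alpha\beta})$, not necessarily definite. Let $P\subset B^0$ be the set where $\omega_b$ is polynomial.

\begin{proposition}\label{analytic}
The sets $P_k$ and $P$ are real analytic in $B^0$. Each of them is therefore either all of $B^0$, or nowhere dense and of measure zero.
\end{proposition}

\begin{proof}
Near $b_0\in B^0$ choose a differentiable trivialization $X_{b_0}\times U$ of the family in which the slices $\{x\}\times U$ are holomorphic (\cite{Vo}, Proposition~9.5). Real analytic objects on the total space then become real analytic maps from $U$ to H\"older spaces on $X_{b_0}$.

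Let $\rho_b$ be the Ricci form of $\omega_{FS}|_{X_b}$. For $\psi=-\log F_b$, the Einstein equation reads
\[(\rho_b+\ddb\psi)^n=e^{-\psi}\omega_{FS}^n\quad\mbox{on } X_b.\]
This is a real analytic equation in $(b,\psi)\in U\times C^{2,\alpha}$. Its linearization in $\psi$ is $\Delta+1$, which is invertible because there are no holomorphic vector fields. By the implicit function theorem and uniqueness, $b\mapsto F_b$ is real analytic.

Choose a basis $\sigma_\alpha$ of $H^0(X_b,\O(k))$ depending holomorphically on $b$. By polarization, $b\in P_k$ if and only if the functions
\[F_b^j\,\sigma_\alpha\bar\sigma_\beta/|Z|^{2k},\qquad 0\le j\le k,\]
are linearly dependent. This is the vanishing of their Gram determinant with respect to a fixed measure, a real analytic function of $b$.

Similarly, let $s_\alpha$ be a holomorphically varying basis of $H^0(X_b,-K)$. Then $b\in P$ if and only if $1/F_b$ and the functions $\langle s_\alpha,s_\beta\rangle_{\omega_{FS}}$ are linearly dependent.
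\end{proof}

We view $\PN_N$ as a real algebraic subset of some $\KR^M$. A collection of sets has {\em bounded complexity} if all of them are fibres of one semialgebraic family.

\begin{lemma}\label{complexity}
The graphs of the functions $F_b$, $b\in P_k$, have bounded complexity.
\end{lemma}

\begin{proof}
Let $T$ be the semialgebraic set of tuples $t=(b,m_0,\dots,m_k)$, the $m_j$ being given by polynomials of bidegree $(k,k)$. Let
\[V=\Big\{(t,x,y)\in T\times\KR^M\times\KR\;\Big|\;x\in X_b,\ (m_j(x))_j\neq0,\ \sum m_j(x)y^j=0\Big\}.\]
Choose a cylindrical decomposition adapted to $V$ \cite{BCR}.

Suppose $t$ is a relation for $F_b$. The set $X_b'\subset X_b$ where some $m_j$ is nonzero is dense, and it is the projection of $V_t$. Over each cell of $X_b'$, the set $V_t$ is a finite union of disjoint continuous graphs. The graph of $F_b$ over this cell is one of them, since $F_b$ is continuous and the cell is connected.

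The graph of $F_b$ is thus the closure of the fibre over $t$ of a union of cells. There are only finitely many such unions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Bubbles at Ordinary Double Points}

In this section $n\ge3$ is odd. The metric of $C_0$ then has holonomy $SU(n)$, so it determines the complex structure up to sign. We show that the bubble at an ordinary double point is the Stenzel metric. This is a special case of the picture developed by Sun \cite{Su} and by de Borbon and Spotti \cite{dBS}. We include a proof of the form we need.

\begin{lemma}\label{nodes}
Suppose $(Z_i,z_i)\to(C_0,0)$ in $\K_\infty$. For large $i$, every singular point in the unit ball around $z_i$ is an ordinary double point.
\end{lemma}

\begin{proof}
By Theorem~\ref{limits}(2), these singular points converge to the vertex. By (3), there are holomorphic maps $f_i$ from small balls around $z_i$ to $\KC^{n+1}$ which converge to the embedding of $C_0$.

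Choose a small polydisc $U=U'\times U''\subset\KC\times\KC^n$ such that $C_0$ avoids $\partial U'\times\bar U''$. For large $i$ the map $f_i^{-1}(U)\to U''$ is proper. It is finite, as $Z_i$ is affine. Over a point outside the branch locus of $C_0\to\KC^n$ the convergence is smooth. Hence the degree is two, and the first coordinate separates the sheets.

It follows that $f_i$ maps $f_i^{-1}(U)$ finitely and bimeromorphically onto a hypersurface
\[z_0^2+\alpha_i(z_1,\dots,z_n)z_0+\beta_i(z_1,\dots,z_n)=0,\]
whose equation converges locally uniformly to $\sum z_j^2$. On a smaller polydisc this equation eventually has exactly one critical point, which is nondegenerate. There the hypersurface is smooth or has an ordinary double point. In particular it is normal, and $f_i$ is an isomorphism onto it.
\end{proof}

For a pointed space $(Z,x)$, let $\eta_Z(r)$ be the pointed Gromov-Hausdorff distance between the ball $B(x,r)$, rescaled to radius one, and the unit ball of $C_0$.

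\begin{lemma}\label{isolated}
There is an $\varepsilon>0$ such that every metric cone $C\in\K_\infty$, pointed at its vertex, with $\eta_C(1)\le\varepsilon$ is isometric to $C_0$.
\end{lemma}

\begin{proof}
Let $C_i\to C_0$ be cones in $\K_\infty$. For large $i$ they are not flat, so their vertices are singular. By Lemma~\ref{nodes} the vertices are ordinary double points. A cone is its own tangent cone, and Theorem~\ref{tangent} applies.
\end{proof}

We call a sequence of K\"ahler-Einstein Fano manifolds a {\em nodal degeneration} if it converges to a singular variety having only ordinary double points.

\begin{proposition}\label{bubble}
Let $(X_j,\omega_j)$ be a nodal degeneration and $K_j=\max|\Rm(\omega_j)|$. Let $x_j\in X_j$ satisfy $|\Rm|(x_j)\ge\delta K_j$ for a fixed $\delta>0$. Then a subsequence of $(X_j,K_j\omega_j,x_j)$ converges smoothly to $C_1$ with a Stenzel metric.
\end{proposition}

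\begin{proof}
The limit $X_\infty$ is singular, so $K_j\to\infty$. We may therefore assume that $x_j$ converges to a double point of $X_\infty$.

Take $\varepsilon$ as in Lemma~\ref{isolated}, and note $\varepsilon<\eta_{\KC^n}(1)$. By Theorem~\ref{tangent} there is an $r_0$ with $\eta_{X_\infty}<\varepsilon/2$ on $(0,r_0]$. Since $X_j$ is smooth,
\[s_j=\sup\{r\le r_0\mid\eta_{X_j}(r)\ge\varepsilon\}\]
is positive, and $s_j\to0$. Let $(Z,x)\in\K_\infty$ be a limit of $(X_j,s_j^{-2}\omega_j,x_j)$. Then
\[\eta_Z(1)=\varepsilon,\qquad \eta_Z(r)\le\varepsilon\quad\mbox{for } r\ge1.\]
By Lemma~\ref{isolated}, every tangent cone of $Z$ at infinity is $C_0$. Applying Lemma~\ref{nodes} to the blow-downs of $Z$, we see that $Z$ has at most ordinary double points.

Suppose $x$ is singular. By Theorem~\ref{tangent} the volume densities at $x$ and at infinity agree. Then $Z$ is a cone with vertex $x$, hence $Z=C_0$. This contradicts $\eta_Z(1)=\varepsilon$.

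So $x$ is a smooth point and $s_j^2|\Rm|(x_j)$ is bounded. By the choice of $x_j$, the sequence $s_j^2K_j$ is bounded. Hence $Z$ is smooth and the convergence is smooth everywhere. As $Z$ is not flat, $s_j^2K_j$ is also bounded away from zero. The limit in the Proposition is thus a rescaling of $Z$.

The end of $Z$ is simply connected, because the link of $C_0$ is. The universal cover of $Z$ has only one end, by the splitting theorem and Euclidean volume growth. So $Z$ is simply connected. Being affine, it is not a small resolution of $C_0$. We conclude by Theorem~\ref{unique}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem 1 -- Odd Dimensions}

We first give a criterion for arbitrary families. It then remains to produce nodal degenerations.

\subsection{Passage to the Limit}

\begin{proposition}\label{criterion}
Suppose a family of odd dimension $n\ge3$ contains a nodal degeneration $X_{b_j}$, $b_j\in B^0$. Then $P_k\neq B^0$ for every $k$. In particular, $\omega_b$ is not algebraic for very general $b$.
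\end{proposition}

\begin{proof}
Assume $P_k=B^0$. Write $X_j=X_{b_j}$ and apply Proposition~\ref{bubble} to points where $|\Rm|$ is maximal. After passing to a subsequence we get a Stenzel metric in the limit. Choose $\delta>0$ such that, in this limit,
\[|\Rm|>\delta\quad\mbox{and}\quad\big|\nabla|\Rm|^2\big|>\delta\]
for all $\tau$ in some open interval $J$.

On $(X_j,K_j\omega_j)$ consider the compact set
\[A_j=\big\{|\Rm|\ge\delta,\ \big|\nabla|\Rm|^2\big|\ge\delta\big\}.\]
Through each of its points passes a smooth level hypersurface of $|\Rm|^2$, oriented by the gradient. Let $\Gamma_j\subset\KR^{2n-1}$ be the set of the vectors of its principal curvatures, in increasing order, at the points of $A_j$.

We have $\omega_b=\rho_b-\ddb\log F_b$. Taking derivatives, maxima, eigenvalues and images are semialgebraic operations. By Lemma~\ref{complexity} and the Tarski-Seidenberg theorem, the $\Gamma_j$ have bounded complexity.

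Proposition~\ref{bubble} applies to every sequence of points $x_j\in A_j$. It shows that the $\Gamma_j$ are uniformly bounded, so we may assume that they have a Hausdorff limit $\Gamma$. It also shows that every point of $\Gamma$ is, up to order, a nonzero multiple of some $\kappa(\tau)$. Conversely, by the choice of $\delta$, such a multiple lies in $\Gamma$ for every $\tau\in J$.

A Hausdorff limit of uniformly bounded compact sets of bounded complexity is semialgebraic \cite{Br}. So the image of $\Gamma$ in $\PN_{2n-2}(\KR)$ is semialgebraic. It is covered by finitely many analytic curves, hence has dimension at most one, and lies in an algebraic curve. Up to a permutation of the coordinates it contains an arc of $[\kappa(\tau)]$. This contradicts Lemma~\ref{curve}.

The last claim follows from Proposition~\ref{analytic}, since every $b$ with $\omega_b$ algebraic lies in some $P_k$.
\end{proof}

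\subsection{Nodal Hypersurfaces}
We use the following facts about K-stability of log Fano pairs; \cite{Xu} is a general reference.

\begin{enumerate}
\item[(K1)] A pair is K-semistable (K-stable) if and only if $\beta(E)\ge0$ (resp.\ $>0$) for all prime divisors $E$ over it. On a K-semistable pair, a divisor with $\beta(E)=0$ induces a special test configuration with vanishing Futaki invariant \cite{BX}. A pair is K-stable if and only if it is K-polystable with finite automorphism group.
\item[(K2)] K-semistability and K-stability are Zariski open in ${\mathbb Q}$-Gorenstein families (\cite{BLX}, \cite{Xu}).
\item[(K3)] Let $Y$ be a K-semistable Fano variety of dimension $n-1$ with $-K_Y\sim_{\mathbb Q}rL$, where $L$ is Cartier and $0<r\le n$. Then the projective cone over $(Y,L)$, with boundary $(1-r/n)Y_\infty$, is K-semistable (\cite{LZg}, Proposition~2.11).
\item[(K4)] If $\pi:X\to V$ is a finite Galois cover with $K_X=\pi^*(K_V+\Delta)$ and $(V,\Delta)$ is K-polystable, then so is $X$ \cite{LZ}.
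\item[(K5)] A K-stable Fano hypersurface is GIT stable. A cubic surface with only ordinary double points is K-stable \cite{OSS}.
\item[(K6)] The nearby fibres of a ${\mathbb Q}$-Gorenstein smoothing of a K-stable Fano variety $X_0$ are K\"ahler-Einstein, and they converge to $X_0$ in the Gromov-Hausdorff sense (\cite{SSY}, \cite{LWX1}).
\end{enumerate}

The next proof combines two standard devices, interpolation of the boundary coefficient \cite{LS} and cyclic covers (\cite{AGP}, \cite{LZ}).

\begin{proposition}\label{stable}
For $3\le d\le n+1$, a general singular hypersurface of degree $d$ in $\PN_{n+1}$ is K-stable.
\end{proposition}

\begin{proof}
The discriminant is irreducible, and its general member has exactly one singular point, an ordinary double point. By (K2) it suffices to find one singular K-stable hypersurface. For $n=2$ this is (K5).

Let $n\ge3$ and let $Y=\{G=0\}\subset\PN_n$ be a general singular hypersurface of degree $d$. If $d\le n$, we may assume by induction that $Y$ is K-stable. We claim that $(\PN_n,(1-\frac1d)Y)$ is K-stable.

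The $\beta$-invariant of $(\PN_n,cY)$ is
\[\beta_c(E)=A(E)-c\,\ord_E(Y)-(n+1-cd)S(E),\]
where $A$ is the log discrepancy over $\PN_n$ and $S(E)=\int_0^\infty{\rm vol}(\O(1)-xE)\,dx$. It is affine in $c$, and $\beta_0\ge0$. Put
\[c_0=1-\frac{n+1-d}{nd}>1-\frac1d.\]

If $d=n+1$, then $c_0=1$ and $(\PN_n,Y)$ is plt. So $\beta_1(E)>0$ for $E\neq Y$, while $\beta_1(Y)=0$ and $\beta_0(Y)=1-\frac1d>0$. The claim follows.

If $d\le n$, the family $\{tw=G\}\subset\PN(1,\dots,1,d)$ with the divisor $\{w=0\}$ degenerates $(\PN_n,Y)$ to the projective cone over $(Y,\O(d))$. By (K3) and (K2) we have $\beta_{c_0}\ge0$. Hence $\beta_{1-1/d}\ge0$.

Suppose $\beta_{1-1/d}(E)=0$. Then $\beta_0(E)=0$ and $\ord_E(Y)=dS(E)$. Since $\PN_n$ is K-polystable, (K1) shows that $E$ comes from a nontrivial one parameter subgroup. If its weights are $0=w_0\le\dots\le w_n$, then $A(E)=\sum w_i$, and we get
\[\ord_E(Y)=\frac{d}{n+1}\sum w_i.\]
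So $Y$ is not GIT stable, contrary to (K5). This proves the claim.

By (K4), the singular hypersurface $X=\{y^d=G(x)\}\subset\PN_{n+1}$ is K-polystable. A vector field on $X$ is linear. After adding a multiple of the Euler field, it gives a relation
\[\ell(x,y)\,y^{d-1}=\sum(\ell_i(x)+c_iy)\,\partial_iG,\]
with linear forms $\ell,\ell_i$ and constants $c_i$. As $d\ge3$, we have $\ell=0$. The $c_i$ vanish because $Y$ is not a cone. The $\ell_i$ vanish because the K-stable pair $(\PN_n,(1-\frac1d)Y)$ has finite automorphism group. So $X$ is K-stable.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For hypersurfaces, Proposition~\ref{stable} and (K6) give a nodal degeneration.

For intersections of two quadrics, the Gromov-Hausdorff compactification is the GIT quotient, by Spotti and Sun \cite{SS}. It contains the variety $\sum x_i^2=\sum\lambda_ix_i^2=0$, where $\lambda_0=\lambda_1$ and the $\lambda_i$ are otherwise distinct. Its singular locus consists of two ordinary double points.

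In both cases Proposition~\ref{criterion} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Projectively Induced Metrics}

The dimension is now arbitrary. The following observation is Lemma~2.1 of \cite{Le}; compare also \cite{CL}.

\begin{lemma}\label{induced}
A projectively induced K\"ahler-Einstein metric on a Fano manifold is polynomial.
\end{lemma}

\begin{proof}
Let $\omega=\lambda\,\iota^*\omega_{FS}$ and $L=\iota^*\O(1)$. Then $\lambda=a/b$ is rational and $-bK_X\simeq aL$. Let $f(p,q)=\sum\iota_\alpha(p)\overline{\iota_\alpha(q)}$, a holomorphic section of $L\boxtimes\bar L$ on $X\times\bar X$. Then
\[R=1/\det(\lambda\,\partial_p\bar\partial_q\log f)\]
is a rational section of $(-K_X)\boxtimes(-K_{\bar X})$. The Einstein equation says that $R^b$ is a constant multiple of $f^a$ on the diagonal, hence everywhere. So $R$ is holomorphic. By the K\"unneth formula $R=\sum a_{\alpha\beta}s_\alpha\otimes\bar s_\beta$, and restriction to the diagonal gives (\ref{poly}).
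\end{proof}

Theorem~2 is therefore a special case of

\begin{proposition}\label{bound}
The curvature of polynomial K\"ahler-Einstein metrics on Fano $n$-folds is bounded by a constant depending only on $n$.
\end{proposition}

\begin{proof}
It suffices to bound the curvature along a subsequence of any given sequence $(X_j,\omega_j)$. We use two results of \cite{DS1} (Proposition~2.1; Theorems~1.1, 1.2 and \S 4).
\begin{enumerate}
\item[(a)] For $\sigma\in H^0(X_j,-mK)$ we have $|\sigma|+|\nabla\sigma|\le C(n,m)\|\sigma\|_{L^2}$.
\item[(b)] After passing to a subsequence there are $k$, $N$ and $c>0$, and $L^2$-orthonormal bases $t=(t_0,\dots,t_N)$ of $H^0(X_j,-kK)$, such that $\sum|t_\alpha|^2\ge c$ and the images of the $X_j$ in $\PN_N$ converge to an irreducible variety $X_\infty$.
\end{enumerate}
The variety $X_\infty$ spans $\PN_N$. Otherwise, by (a), a linear form vanishing on it would give sections of $L^2$-norm one tending uniformly to zero.

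The $k$-th power of (\ref{poly}) gives a hermitian form $h_j$ on $\KC^{N+1}$ with $h_j(t,t)\equiv1$. Thus $0<h_j(Z,Z)\le|Z|^2/c$ on the image of $X_j$. If the $h_j$ were unbounded, a limit of $h_j/\|h_j\|$ would be a nonzero hermitian form vanishing on $X_\infty$. This is impossible by polarization. So the $h_j$ are bounded.

Drop the index $j$. We have $\nabla_{\bar m}t=0$ and $\nabla_{\bar m}\nabla_it=-kg_{i\bar m}t$. Differentiating $h(t,t)=1$ gives
\begin{equation}\label{orth}
\begin{gathered}
h(\nabla_it,t)=0,\qquad h(\nabla_it,\nabla_mt)=kg_{i\bar m},\\
h(\nabla_l\nabla_it,t)=h(\nabla_l\nabla_it,\nabla_mt)=0.
\end{gathered}
\end{equation}
One more derivative gives the Gauss equation
\[kR_{l\bar pi\bar m}=k^2(g_{i\bar p}g_{l\bar m}+g_{l\bar p}g_{i\bar m})-h(\nabla_l\nabla_it,\nabla_p\nabla_mt).\]
It remains to bound $\nabla\nabla t$. Consider the Wronskian
\[W=t\wedge\nabla_1t\wedge\dots\wedge\nabla_nt.\]
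Its components are holomorphic sections of $-((n+1)k-1)K$. They are bounded by (a). Applying (a) to these sections, we see that $\nabla W$ is bounded as well.

In a unitary frame, contract $\nabla_lW$ with the $n$ bounded linear forms $h(\cdot,t)$ and $h(\cdot,\nabla_mt)$, $m\neq i$. By (\ref{orth}) the result is $\pm k^{n-1}\nabla_l\nabla_it$. So this vector is bounded.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $B$ be the space of equations $(G_1,\dots,G_c)$ of smooth complete intersections of multidegree $d_1\ge\dots\ge d_c\ge2$. We may assume $B^0\neq\emptyset$. By Lemma~\ref{induced} and Proposition~\ref{analytic} it suffices to show $P\neq B^0$.

Assume $P=B^0$. By Proposition~\ref{bound} and Cheeger-Gromov compactness, every sequence $(X_b,\omega_b)$, $b\in B^0$, has a subsequence converging smoothly to a Fano manifold.

Consider first the multidegrees $(3)$ and $(2,2)$. The limit is a del Pezzo manifold of degree $3$ or $4$, hence of the same type \cite{Fu}, and the members of the subsequence are arbitrarily small deformations of it. The moduli space of these manifolds is affine of positive dimension. A nonconstant regular function on it would then be bounded on the dense Zariski open set $B^0$, which is absurd.

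In the remaining cases $n\ge3$. The Hodge norm on primitive classes in $H^n(X_b,\KR)$ is the $L^2$-norm of the harmonic representative. By compactness it has a positive lower bound on nonzero integral classes, independent of $b\in B^0$. On the other hand, suppose a punctured disc in $B^0$ has nontrivial unipotent monodromy. Then the limit weight filtration has $W_{n-1}\neq0$, and the Hodge norm of a flat section of $W_{n-1}$ tends to zero along a ray (\cite{Sc}, Theorem~6.6). So it suffices to find such a disc.

Recall that an odd dimensional complete intersection has nonzero middle cohomology, unless it is a linear space or a quadric. If $n$ is odd, we can therefore take a disc around a singular member of a general Lefschetz pencil.

If $n$ is even, replace $G_1$ by $\ell H+tG_1$, with $\ell$ linear and all polynomials general. Blowing up $\{\ell=t=0\}$ gives a semistable degeneration with two components. One is an even dimensional complete intersection. The other is the blow-up of such a variety along an even dimensional complete intersection. Neither has odd cohomology.

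The components meet along a complete intersection $Y$ of dimension $n-1$ and multidegree $(1,d_1-1,d_2,\dots,d_c)$. Since $(2)$, $(3)$ and $(2,2)$ are excluded, $Y$ is neither linear nor a quadric. The weight spectral sequence \cite{Ste} gives
\[{\rm Gr}^W_{n-1}H^n_{\lim}\simeq H^{n-1}(Y)\neq0,\]
so the monodromy is nontrivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\end{document}
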